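\documentclass[10pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Pf{\operatorname{Pf}}
\newcommand\Hf{\operatorname{Hf}}
\newcommand\perm{\operatorname{perm}}
\newcommand\sn{\operatorname{sn}}
\newcommand\cn{\operatorname{cn}}
\newcommand\dn{\operatorname{dn}}
\newcommand\ii{\mathrm{i}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}

\title{An Elliptic Pfaffian--Hafnian Identity and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For the Jacobi elliptic functions of modulus $k$ we show that
$$
\Pf \bigl( \sn(u_i-u_j) \cn(u_i-u_j) \bigr)
 = k^{n(n-1)} \prod_{i<j} \sn(u_i-u_j) \cdot \Hf \bigl( \cn(u_i-u_j) \bigr),
$$
where the matrices have size $2n$.
The Pfaffian--Hafnian identity of Ishikawa, Kawamuko and Okada is the case
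$k=1$, and Borchardt's identity is a limit.
We deduce a Pfaffian--Hafnian analogue of the Carlitz--Levine theorem.
We also determine all meromorphic kernels which admit such a factorization:
up to rescaling and substitution, the elliptic identity is the only one whose
two sides do not vanish for $n=3$.
\end{abstract}

\section{Introduction}

Permanents and Hafnians can seldom be expressed by determinants and Pfaffians.
The classical exception is Borchardt's identity \cite{B},
\begin{equation}
\det \left( \frac{1}{(x_i+y_j)^2} \right)
 = \det \left( \frac{1}{x_i+y_j} \right) \cdot
   \perm \left( \frac{1}{x_i+y_j} \right),
\label{borchardt}
\end{equation}
in which the first factor on the right is Cauchy's determinant.
Ishikawa, Kawamuko and Okada \cite{IKO} found the counterpart
\begin{equation}
\Pf \left( \frac{x_i-x_j}{(x_i+x_j)^2} \right)_{1 \le i,j \le 2n}
 = \prod_{1 \le i<j \le 2n} \frac{x_i-x_j}{x_i+x_j} \cdot
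   \Hf \left( \frac{1}{x_i+x_j} \right)_{1 \le i,j \le 2n},
\label{iko}
\end{equation}
together with its transforms under fractional linear substitutions.
The Hafnian $\Hf(Y_{ij})$ is the sum of $\prod_{\{i,j\} \in \pi} Y_{ij}$
over the perfect matchings $\pi$ of $\{1,\dots,2n\}$.
Like the Pfaffian, it does not involve the diagonal entries.
By Schur's identity \cite{S}, the product in (\ref{iko}) is the Pfaffian of its
factors, so (\ref{iko}) has the form
\begin{equation}
\Pf ( X_{ij} Y_{ij} )_{1 \le i,j \le 2n}
 = \Pf ( X_{ij} )_{1 \le i,j \le 2n} \cdot \Hf ( Y_{ij} )_{1 \le i,j \le 2n}
\label{factor}
\end{equation}
with $X$ skew-symmetric and $Y$ symmetric.
The paper \cite{IKO} asks for further solutions of (\ref{factor}), and for an
analogue of the theorem of Carlitz and Levine \cite{CL}, which recasts
(\ref{borchardt}) as a statement about matrices of rank $2$.

Van de Leur, Orlov and Shiota \cite{LOS} later recovered (\ref{iko}) from the
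bosonization of the CKP hierarchy.
Elliptic extensions are known for Cauchy's determinant (Frobenius \cite{F})
and for Schur's Pfaffian (Okada \cite{O}, Rains \cite{Ra},
Rosengren \cite{R1}, \cite{R2}). One of the latter is
\begin{equation}
\Pf \bigl( \sn(u_i-u_j) \bigr)_{1 \le i,j \le 2n}
 = k^{n(n-1)} \prod_{1 \le i<j \le 2n} \sn(u_i-u_j),
\label{ellschur}
\end{equation}
which is given in theta function notation in \cite{R1} and also occurs in the
theory of the Ising model \cite{PT}.
We know of no earlier elliptic extension of (\ref{iko}).
Our first result provides one.

\begin{theorem}
\label{main}
Let $\sn$, $\cn$, $\dn$ be the Jacobi elliptic functions of modulus $k \in \CC$,
and write $u_{ij} = u_i-u_j$. For every $n \ge 1$,
\begin{align}
\Pf ( \sn u_{ij} \cn u_{ij} )_{1 \le i,j \le 2n}
 &= k^{n(n-1)} \prod_{1 \le i<j \le 2n} \sn u_{ij} \cdot
    \Hf ( \cn u_{ij} )_{1 \le i,j \le 2n},
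\label{main1} \\
\Pf ( \sn u_{ij} \dn u_{ij} )_{1 \le i,j \le 2n}
 &= k^{n(n-1)} \prod_{1 \le i<j \le 2n} \sn u_{ij} \cdot
    \Hf ( \dn u_{ij} )_{1 \le i,j \le 2n}.
\label{main2}
\end{align}
\end{theorem}

For $k=1$ and $x_i = e^{2u_i}$ we have $\sn u_{ij} = (x_i-x_j)/(x_i+x_j)$ and
$\cn u_{ij} = 2e^{u_i+u_j}/(x_i+x_j)$, so (\ref{main1}) becomes (\ref{iko}).
A limit $k \to 0$ gives (\ref{borchardt}); see the end of Section~2.

Our second result is a converse.
A \emph{rescaling} of a matrix multiplies its $(i,j)$ entry by
$\alpha_i\alpha_j$, where the $\alpha_i$ are nonzero.
Likewise, a rescaling of a kernel $X(x,y)$ multiplies it by
$\alpha(x)\alpha(y)$.
Rescaling $X$ and $Y$, independently of each other, preserves (\ref{factor}).

\begin{theorem}
\label{converse}
Let $U \subset \CC^m$ be a connected open set, $m \ge 1$.
Let $X$ and $Y$ be meromorphic functions on $U \times U$, not identically zero,
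with $X(y,x) = -X(x,y)$ and $Y(y,x) = Y(x,y)$.
Put $X_{ij} = X(x_i,x_j)$ and $Y_{ij} = Y(x_i,x_j)$.
The following are equivalent.
\begin{enumerate}
\item[(i)] The identity (\ref{factor}) holds for all $n$.
\item[(ii)] The identity (\ref{factor}) holds for $n=2$ and $n=3$.
\item[(iii)] There are a nonempty open set $D \subset U$ and nonconstant
holomorphic functions $u$, $v$ on $D$ such that, after rescaling, one of the
following holds on $D \times D$, where $u_i = u(x_i)$ and $v_i = v(x_i)$:
\begin{align*}
\text{(a)}\quad X_{12} &= \sn(u_1-u_2), & Y_{12} &= \cn(u_1-u_2) \qquad (k \ne 0); \\
\text{(b)}\quad X_{12} &= u_1-u_2, & Y_{12} &= (v_1-v_2)/(u_1-u_2); \\
\text{(c)}\quad X_{12} &= (u_1-u_2)(u_1+u_2)^2, & Y_{12} &= u_1+u_2.
\end{align*}
\end{enumerate}
Both sides of (\ref{factor}) vanish for $n \ge 2$ in case (b), and for
$n \ge 3$ in case (c).
\end{theorem}

Thus no further parameter can be introduced into (\ref{main1}) within the form
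(\ref{factor}), even if several variables are attached to each index.
For the equation $\Pf(X_{ij}) = \prod_{i<j} X_{ij}$, a maximality result in the
same spirit is attributed to Rains in \cite[Appendix~C]{BB}.

Theorem~\ref{main} is proved in Section~2.
Section~3 contains the analogue of the Carlitz--Levine theorem
(Theorem~\ref{rank}), and Section~4 the proof of Theorem~\ref{converse}.

\section{Proof}

As in \cite{IKO}, we argue by residues and induction.
By continuity in $k$ we may assume that $k^2 \ne 0,1$.
We use the following standard facts \cite[Chapter~XXII]{WW}.
Let $K$, $\ii K'$ be the quarter periods and $\Lambda = 2K\ZZ + 2\ii K'\ZZ$.
The function $\sn z = z + O(z^3)$ is odd, with simple zeros exactly on $\Lambda$.
The functions $\cn$ and $\dn$ are even and equal to $1$ at $0$.
All three have simple poles exactly on $\ii K' + \Lambda$, and
\begin{equation}
\begin{gathered}
\sn(z+2K) = -\sn z, \qquad \cn(z+2K) = -\cn z, \qquad \dn(z+2K) = \dn z, \\
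\sn(z+\ii K') = \frac{1}{k \sn z}, \quad
\cn(z+\ii K') = \frac{-\ii \dn z}{k \sn z}, \quad
\dn(z+\ii K') = \frac{-\ii \cn z}{\sn z}.
\end{gathered}
\label{shift}
\end{equation}
By Liouville's theorem, an entire function which is periodic in one direction
and antiperiodic in an independent direction is zero.

In this section $X = (\sn u_{ij})$ and $Y = (\cn u_{ij})$ are $2n \times 2n$
matrices with generic $u_1,\dots,u_{2n}$.
Superscripts indicate deleted rows and columns.
The first identity of the next lemma is an elliptic form of
\cite[Lemma~2.1]{IKO}. The second shows that the Pfaffian produces the same
factor $H(z)$ as the Hafnian.

\begin{lemma}
\label{current}
Put $s_a = \sn(z-u_a)$, $c_a = \cn(z-u_a)$, $d_a = \dn(z-u_a)$ and
$H(z) = \sum_{a} c_a d_a/s_a$. Then
\begin{align}
\sum_{a<b} \left( \frac{d_a c_b}{s_a} + \frac{d_b c_a}{s_b} \right) \Hf(Y^{a,b})
 &= \Hf(Y) \, H(z),
\label{current1} \\
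\sum_{a<b} (-1)^{a+b-1} \left( \frac{s_b}{s_a} - \frac{s_a}{s_b} \right) \Pf(X^{a,b})
 &= \Pf(X) \, H(z).
\label{current2}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{shift}), the function $H(z)$ and each expression in large parentheses
have period $2K$ and change sign under $z \mapsto z + \ii K'$.
Modulo these two translations their poles are simple and lie among
$u_1,\dots,u_{2n}$.
At $z = u_j$ the residue of $H$ is $1$, and the left hand sides have residues
$$
\sum_{b \ne j} Y_{jb} \Hf(Y^{j,b}) = \Hf(Y)
$$
and
$$
\sum_{b>j} (-1)^{j+b-1} X_{jb} \Pf(X^{j,b})
 + \sum_{a<j} (-1)^{a+j-1} X_{aj} \Pf(X^{a,j}) = \Pf(X).
$$
In each identity the difference of the two sides is therefore entire, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $n$ that
$$
F = \Pf(X) \Hf(Y) - \Pf(X_{ij}Y_{ij})
$$
vanishes. This is clear for $n=1$, so let $n \ge 2$.
As a function of $u_1$, $F$ has period $2K$ and changes sign under
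$u_1 \mapsto u_1 + 2\ii K'$.
Modulo $\Lambda$, its only possible poles are $u_j + \ii K'$ with $j \ge 2$.
Since $F$ is alternating in its variables, it suffices to prove that $F$ is
regular at $u_1 = u_2 + \ii K'$.

Separating the matchings which contain $\{1,2\}$, we write
$$
\Pf(X) = X_{12} \Pf(X^{1,2}) + S, \qquad \Hf(Y) = Y_{12} \Hf(Y^{1,2}) + T,
$$
where
\begin{align*}
S &= \sum_{3 \le a<b} (-1)^{a+b} (X_{1a}X_{2b} - X_{1b}X_{2a}) \Pf(X^{1,2,a,b}), \\
T &= \sum_{3 \le a<b} (Y_{1a}Y_{2b} + Y_{1b}Y_{2a}) \Hf(Y^{1,2,a,b}).
\end{align*}
The terms of $F$ containing $X_{12}Y_{12}$ cancel by the induction hypothesis.
Hence, near $u_1 = u_2 + \ii K'$,
$$
F = X_{12} \Pf(X^{1,2}) \, T + Y_{12} \Hf(Y^{1,2}) \, S + (\text{a regular function}).
$$
At this point $X_{12}$ and $Y_{12}$ have simple poles with residues $1/k$ and
$-\ii/k$. By (\ref{shift}) and Lemma~\ref{current}, applied to
$u_3,\dots,u_{2n}$ with $z = u_2$, the values of $S$ and $T$ there are
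$$
S = -\frac{1}{k} \Pf(X^{1,2}) H(u_2), \qquad
T = -\frac{\ii}{k} \Hf(Y^{1,2}) H(u_2).
$$
The two contributions to the residue of $F$ cancel. Thus $F=0$, that is,
\begin{equation}
\Pf(\sn u_{ij} \cn u_{ij}) = \Pf(\sn u_{ij}) \cdot \Hf(\cn u_{ij}).
\label{main3}
\end{equation}

Together with (\ref{ellschur}) this gives (\ref{main1}).
(The same induction proves (\ref{ellschur}). Both sides have antiperiod $2K$ and
period $2\ii K'$ in $u_1$, and their residues at $u_1 = u_2+\ii K'$ agree because
$X_{1a}X_{2a} = 1/k$ there.)
Finally, $\sn(kz,1/k) = k\sn(z,k)$ and $\cn(kz,1/k) = \dn(z,k)$.
So (\ref{main3}) also holds with $\dn$ in place of $\cn$, and (\ref{main2})
follows.
\end{proof}

To obtain Borchardt's identity, replace $u_i$ by $u_i + \ii K'$ for $i \le n$ in
(\ref{main3}), multiply $X$ and $Y$ by $k$, and let $k \to 0$.
By (\ref{shift}), the entries with $i \le n < j$ tend to $1/\sin u_{ij}$ and
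$-\ii/\sin u_{ij}$, and the diagonal blocks tend to zero.
The result is (\ref{borchardt}) with $x_i = e^{2\ii u_i}$ and
$y_j = -e^{2\ii u_{n+j}}$.

\section{Generalization}

Borchardt's identity can be freed from its parametrization as follows.

\begin{theorem}[Carlitz and Levine \cite{CL}]
\label{carlitz}
If a square matrix $(m_{ij})$ has rank at most $2$ and no zero entry, then
$\det(m_{ij}^{-2}) = \det(m_{ij}^{-1}) \cdot \perm(m_{ij}^{-1})$.
\end{theorem}

In the Pfaffian--Hafnian analogue, the single matrix is replaced by a
Pythagorean triple of matrices.

\begin{theorem}
\label{rank}
Let $A = (a_{ij})$, $B = (b_{ij})$, $C = (c_{ij})$ be complex $2n \times 2n$
matrices of rank at most $2$, with $A$ skew-symmetric, $B$ and $C$ symmetric,
and all $c_{ij} \ne 0$. Suppose that, for some $\lambda \in \CC$,
$$
a_{ij}^2 + b_{ij}^2 = \lambda^2 c_{ij}^2, \qquad b_{ii} = \lambda c_{ii}
\qquad (1 \le i,j \le 2n).
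$$
Then
\begin{equation}
\Pf \left( \frac{a_{ij} b_{ij}}{c_{ij}^2} \right)
 = \Pf \left( \frac{a_{ij}}{c_{ij}} \right) \cdot
   \Hf \left( \frac{b_{ij}}{c_{ij}} \right).
\label{rank1}
\end{equation}
\end{theorem}

The triple $x_i-x_j$, $2\sqrt{x_i}\sqrt{x_j}$, $x_i+x_j$ with $\lambda=1$ gives
(\ref{iko}).
The numerators and the common denominator in the addition formulas
\begin{equation}
\begin{aligned}
\sn(u-v) &= \frac{\sn^2 u - \sn^2 v}{\sn u \cn v \dn v + \sn v \cn u \dn u}, \\
\cn(u-v) &= \frac{\sn u \cn u \dn v + \sn v \cn v \dn u}
                 {\sn u \cn v \dn v + \sn v \cn u \dn u}
\end{aligned}
\label{addition}
\end{equation}
(the case $n=1$ of Lemma~\ref{current}) give (\ref{main3}).
Theorem~\ref{carlitz} corresponds to $\lambda=0$: take
$b_{ij} = 1$ and $a_{ij} = \ii$ for $i \le n < j$, let the diagonal blocks of $A$
and $B$ be zero, and let $(m_{ij})$ be the upper right block of $C$.

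The proof uses two lemmas.

\begin{lemma}
\label{signs}
If $A$ and $\tilde A$ are skew-symmetric matrices of rank at most $2$ with
$a_{ij}^2 = \tilde a_{ij}^2$ for all $i,j$, then $\tilde A$ is a rescaling of $A$.
\end{lemma}

\begin{proof}
We may assume $A \ne 0$, say $a_{12} \ne 0$.
With $e_i = a_{1i}$ and $f_i = a_{2i}$, the rank condition gives
$a_{12}a_{ij} = e_if_j - e_jf_i$, and similarly for $\tilde A$.
Squaring yields $e_if_ie_jf_j = \tilde e_i \tilde f_i \tilde e_j \tilde f_j$.
So $\tilde e_i \tilde f_i = \varepsilon e_if_i$ with a sign $\varepsilon$
independent of $i$.
Then $(\tilde e_i, \varepsilon \tilde f_i) = \varepsilon_i (e_i,f_i)$ with
$\varepsilon_i = \pm 1$, and
$\tilde A = \pm(\varepsilon_i \varepsilon_j a_{ij})$.
The overall sign is itself a rescaling.
\end{proof}

\begin{lemma}
\label{curve}
Let $x_i, y_i$ $(1 \le i \le 2n)$ be nonzero numbers with all $x_i+x_j \ne 0$.
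Put $z_i = x_iy_i$ and $w_i = x_i/y_i$, and suppose that the four vectors
$(1)$, $(z_i)$, $(w_i)$, $(z_iw_i)$ are linearly dependent.
Then there is a skew-symmetric matrix $A$ of rank at most $2$ such that
$a_{ij}^2 = (z_i-z_j)(w_i-w_j)$ and (\ref{factor}) holds for
$$
X_{ij} = \frac{a_{ij}}{x_i+x_j}, \qquad Y_{ij} = \frac{y_i+y_j}{x_i+x_j}.
$$
\end{lemma}

\begin{proof}
The points $(x_i,y_i)$ lie on a curve
$\alpha x + \beta/x + \gamma y + \delta/y = 0$.
Suppose first that $\alpha\beta\gamma\delta(\alpha\beta - \gamma\delta) \ne 0$.
Multiplying $x$ and $y$ by constants does not affect the assertion, and brings
the curve to the form
$$
x + \frac{1-k^2}{x} = y - \frac{k^2}{y}, \qquad k^2 \ne 0,1.
$$
This equation says that $(z+k^2)(1-w) = 1$.
Choose $u_i$ with $\cn^2 u_i = w_i$. Then $z_i = 1/\sn^2 u_i - k^2$ and, after
changing the sign of $u_i$ if necessary,
$$
x_i = \frac{\cn u_i \dn u_i}{\sn u_i}, \qquad y_i = \frac{\dn u_i}{\sn u_i \cn u_i}.
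$$
The matrix $a_{ij} = \sn u_i/\sn u_j - \sn u_j/\sn u_i$ has the required squares.
By (\ref{addition}), $X_{ij} = \sn u_{ij}$ and
$Y_{ij} = \cn u_{ij}/(\cn u_i \cn u_j)$, so (\ref{main3}) applies.

In general, approximate $(\alpha,\beta,\gamma,\delta)$ by quadruples of the kind
just treated. By Hurwitz's theorem, each $(x_i,y_i)$ is a limit of points of the
approximating curves. The corresponding matrices $A$ are bounded, and the limit
of a convergent subsequence has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
A complex symmetric matrix of rank at most $2$ has the form
$(\alpha_i\beta_j + \alpha_j\beta_i)$.

Let $\lambda \ne 0$. Replacing $C$ by $\lambda C$, we assume $\lambda = 1$.
The diagonal entries of $B$ and $C$ are nonzero. So, after a common rescaling of
the three matrices,
$$
c_{ij} = x_i+x_j, \qquad b_{ij} = t_it_j(y_i+y_j), \qquad t_i^2 y_i = x_i \ne 0.
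$$
In the notation of Lemma~\ref{curve},
$$
a_{ij}^2 = (x_i+x_j)^2 - \frac{x_ix_j}{y_iy_j}(y_i+y_j)^2 = (z_i-z_j)(w_i-w_j).
$$
The matrix $(a_{ij}^2)$ has rank at most $3$, whereas the matrix on the right
would have rank $4$ if $(1)$, $(z_i)$, $(w_i)$, $(z_iw_i)$ were independent.
Now (\ref{rank1}) follows from Lemmas~\ref{curve} and~\ref{signs}.

Let $\lambda = 0$. Then $b_{ij} = \alpha_i\beta_j + \alpha_j\beta_i$ with
$\alpha_i\beta_i = 0$, and by Lemma~\ref{signs} $A$ is a rescaling of
$(\alpha_i\beta_j - \alpha_j\beta_i)$.
Both sides of (\ref{rank1}) vanish unless the disjoint sets
$I = \{i : \alpha_i \ne 0\}$ and $J = \{j : \beta_j \ne 0\}$ have $n$ elements
each. In that case (\ref{rank1}) is Theorem~\ref{carlitz} for
$(c_{ij})_{i \in I, j \in J}$.
\end{proof}

\section{Classification}

We now prove Theorem~\ref{converse}. For $n=2$, the identity (\ref{factor}) reads
\begin{multline}
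X_{12}X_{34}(Y_{13}Y_{24} + Y_{14}Y_{23})
 - X_{13}X_{24}(Y_{12}Y_{34} + Y_{14}Y_{23}) \\
 + X_{14}X_{23}(Y_{12}Y_{34} + Y_{13}Y_{24}) = 0.
\label{four}
\end{multline}
Dividing by $\prod_{i<j} Y_{ij}$, we see that (\ref{four}) is invariant under
\begin{equation}
(X,Y) \longmapsto (X/Y, \, 1/Y).
\label{dual}
\end{equation}
Call a nonzero skew-symmetric kernel $F$ \emph{decomposable} if
$F_{12}F_{34} - F_{13}F_{24} + F_{14}F_{23}$ vanishes identically.
Fixing $x_3$ and $x_4$ shows that this happens exactly when $F$ is a rescaling of
$\varphi(x) - \varphi(y)$ for some nonconstant meromorphic $\varphi$.

In the next three lemmas we assume that (\ref{four}) holds and that neither $X$
nor $X/Y$ is decomposable.
We reduce (\ref{four}) to differential equations by letting points collide, as is
usual for functional equations of addition type (cf.\ \cite{BrBu}).

Choose four nearby points of $U$ at which all $X_{ij}$, $Y_{ij}$ $(i \ne j)$ are
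regular and nonzero, and at which the Pfaffians of $X$ and $X/Y$ are nonzero.
Polynomial interpolation gives a holomorphic disc $\Gamma$ in $U$ through these
points.
The restrictions of $X$ and $Y$ to $\Gamma \times \Gamma$ are meromorphic and
nonzero, and neither $X$ nor $X/Y$ is decomposable there.
These properties survive when $\Gamma$ is shrunk.
We shrink $\Gamma$ and $U$ freely. In particular, $\Gamma$ is embedded and
holomorphic functions on $\Gamma$ extend to $U$.

\begin{lemma}
\label{diagonal}
Given a coordinate on $\Gamma$, we can shrink and rescale so that $X(x,y)/(x-y)$
and $Y(x,y)$ are holomorphic on $\Gamma \times \Gamma$ and equal to $1$ for $x=y$.
\end{lemma}

\begin{proof}
Near a generic point of the diagonal, $X$ and $Y$ are nonvanishing holomorphic
multiples of $(x-y)^r$ and $(x-y)^s$, with $r$ odd and $s$ even.
We must show that $(r,s) = (1,0)$.
Put $x_i = z + \varepsilon t_i$ in (\ref{four}) and take the leading term in
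$\varepsilon$. With $p = (t_1-t_2)(t_3-t_4)/\bigl((t_1-t_3)(t_4-t_2)\bigr)$ we get
$$
p^r \bigl( 1 + (1+p)^s \bigr) + p^s \bigl( 1 - (1+p)^r \bigr)
 + \bigl( (1+p)^s - (1+p)^r \bigr) = 0.
$$
As $p \to 0$ the three summands have the nonzero leading terms $2p^r$,
$-rp^{s+1}$ and $(s-r)p$. Those of lowest order must cancel.
A cancellation of just two of them would require $r=2$, $s=-1$ or $r=0$,
contrary to parity. Hence $r = s+1 = 1$.
\end{proof}

With this normalization put $g = \frac12 \log Y$ and $Z = Xe^{-g}$, where $g=0$ on
the diagonal of $\Gamma$ and any local branch is used elsewhere.
Define $b(z)$ by $g(z+t,z) = b(z)t^2 + O(t^3)$ on $\Gamma$.
For $x \in U$ and $z \in \Gamma$, with a prime denoting $\partial/\partial z$, put
\begin{equation}
f = Z(x,z), \qquad L = f'/f, \qquad P = g(x,z)', \qquad N = P' + 2LP - 6b.
\label{defN}
\end{equation}
The functions $L$, $P$, $N$ are meromorphic on $U \times \Gamma$.

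\begin{lemma}
\label{ode}
The function $b$ is not identically zero. Where $b \ne 0$ there is a holomorphic
function $\mu(z)$, independent of $x$, such that
\begin{align}
N' + 4LN &= 32P^3 + \tfrac32 \mu P,
\label{ode1} \\
N(N+8b) &= 16P^4 + \mu P^2.
\label{ode2}
\end{align}
Neither $N + 4P^2$ nor $N - 4P^2$ vanishes identically on $\Gamma \times \Gamma$.
\end{lemma}

\begin{proof}
Let $\tilde z$ be another coordinate and $J = d\tilde z/dz$.
Renormalizing multiplies $f$ by $J^{1/2}$ and by a function of $x$, while $P$ and
$b$ become $P/J$ and $b/J^2$.
Since $N + 6b = (f^2P)'/f^2$ and $N' + 4LN = (f^4N)'/f^4$, these two quantities are
divided by $J^2$ and $J^3$.
So the lemma does not depend on the coordinate, provided that $\mu$ is replaced by
$\mu/J^2$.

For $x,y \in \Gamma$ put $t = x-y$ and $\zeta = (x+y)/2$. By symmetry,
$$
Z(x,y) = t + \gamma(\zeta)t^3 + \kappa(\zeta)t^5 + O(t^7), \qquad
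g(x,y) = b(\zeta)t^2 + c(\zeta)t^4 + O(t^6).
$$
In terms of the Schwarzian derivative $\{\tilde z,z\}$ we have
$$
\frac{\tilde z(x) - \tilde z(y)}{\sqrt{J(x)J(y)}}
 = t - \frac{1}{12} \{\tilde z,z\}(\zeta) \, t^3 + O(t^5).
$$
Passing to a solution of $\{\tilde z,z\} = -12\gamma$, we may therefore assume that
$\gamma = 0$.

Dividing (\ref{four}) by $2\prod_{i<j} e^{g_{ij}}$ gives
\begin{multline*}
Z_{12}Z_{34} \cosh(g_{13}+g_{24}-g_{14}-g_{23})
 - Z_{13}Z_{24} \cosh(g_{12}+g_{34}-g_{14}-g_{23}) \\
 + Z_{14}Z_{23} \cosh(g_{12}+g_{34}-g_{13}-g_{24}) = 0.
\end{multline*}
Take $x_3 = z$ and differentiate with respect to $x_4 \in \Gamma$ at $x_4 = z$.
With $w = g_{12} - g_{13} - g_{23}$ the result is
$$
Z_{12} = (Z_{13}'Z_{23} - Z_{13}Z_{23}') \cosh w
 + Z_{13}Z_{23}(g_{13}' - g_{23}') \sinh w.
$$
Now let $x_1 = x$ and $x_2 = z+t$. Then
\begin{gather*}
Z_{23} = t + \kappa t^5 + O(t^6), \qquad
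-Z_{23}' = 1 + 5\kappa t^4 + 2\kappa' t^5 + O(t^6), \\
-g_{23}' = 2bt + \tfrac12 b't^2 + 4ct^3 + O(t^4),
\end{gather*}
with all coefficients evaluated at $z$. Hence
\begin{multline}
\frac{Z(x,z+t)}{f}
 = \bigl( 1 + Lt + 5\kappa t^4 + (2\kappa' + \kappa L)t^5 \bigr) \cosh w \\
 + \bigl( Pt + 2bt^2 + \tfrac12 b't^3 + 4ct^4 \bigr) \sinh w + O(t^6),
\label{taylor}
\end{multline}
where
$$
w = Pt + \Bigl( \frac{P'}{2} - b \Bigr) t^2
 + \Bigl( \frac{P''}{6} - \frac{b'}{2} \Bigr) t^3
 + \Bigl( \frac{P'''}{24} - \frac{b''}{8} - c \Bigr) t^4 + O(t^5).
$$
The coefficient of $t^2$ in (\ref{taylor}) gives
\begin{equation}
f'' = 3P^2 f, \qquad \text{that is,} \qquad L' = 3P^2 - L^2.
\label{riccati}
\end{equation}
For $x \in \Gamma$, the terms of order $(x-z)^3$ in $f'' = 3P^2f$ show that
$\kappa = 3b^2/5$. Differentiating (\ref{riccati}) we also find
\begin{align*}
f^{(4)}/f &= 12PP'L + 6PP'' + 6P'^2 + 9P^4, \\
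f^{(5)}/f &= (18PP'' + 18P'^2 + 9P^4)L + 6PP''' + 18P'P'' + 72P^3P'.
\end{align*}
With these substitutions, the coefficients of $t^4/4!$ and $t^5/5!$ in
(\ref{taylor}) give $E_4 = E_5 = 0$, where
\begin{align*}
E_4 &= 2PP'' - 3P'^2 - 4P^4 - 24bPL + 12(bP' - b'P) + 36b^2, \\
E_5 &= (2PP'' - 3P'^2 - 4P^4 - 60bP' - 60b'P + 132b^2)L + 4PP''' - 8P'P'' \\
 &\qquad - 32P^3P' + 20bP'' - 40bP^3 + 168bb' + (240c - 30b'')P.
\end{align*}

By (\ref{riccati}), the functions $F_+ = X(x,z)$ and $F_- = X(x,z)/Y(x,z)$, whose
logarithmic derivatives are $L \pm P$, satisfy
$$
F_\pm'' = (4P^2 \pm N \pm 6b) F_\pm.
$$
If $4P^2 \pm N$ vanished on $\Gamma \times \Gamma$, then $F_\pm$ would lie, for
all $x \in \Gamma$, in a fixed two-dimensional space of functions of $z$, and so
would be decomposable. This proves the last assertion.

Suppose that $b$ vanishes identically, so that $2PP'' = 3P'^2 + 4P^4$.
For $x \in \Gamma$ the function $P$ vanishes at $z=x$.
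A zero of finite order $r \ge 1$ would give $2r(r-1) = 3r^2$, which is impossible.
Hence $P = N = 0$ on $\Gamma \times \Gamma$, which we have just excluded.

Finally, put $M = N' + 4LN$. By (\ref{riccati}),
$$
M = P'' + 6LP' + 6PL^2 + 6P^3 - 24bL - 6b',
$$
and direct substitution, again using (\ref{riccati}), gives
\begin{align*}
E_5 - LE_4 - 2E_4' &= -4b(M - 32P^3) + 6(40c - b'')P, \\
E_4 &= 2PM - 3N(N+8b) - 16P^4.
\end{align*}
The first line yields (\ref{ode1}) with $\mu = (40c - b'')/b$.
The second then yields (\ref{ode2}).
\end{proof}

\begin{lemma}
\label{elliptic}
The pair $(X,Y)$ is of type (a), with $k^2 \ne 0,1$.
\end{lemma}

\begin{proof}
Choose the coordinate on $\Gamma$ so that $b = -1/4$.
Differentiate (\ref{ode2}), eliminate $N'$ and $P'$ by (\ref{ode1}) and
(\ref{defN}), and simplify by (\ref{ode2}). This gives
\begin{equation}
4L(16P^4 - N^2) = \mu'P^2 - P(32P^2 + \mu N).
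\label{ode3}
\end{equation}
Let $x \in \Gamma$ and $z \to x$. Then $P \sim -(z-x)/2$ and $L \sim 1/(z-x)$, so
$N \to 0$, and $N = O((z-x)^2)$ by (\ref{ode2}).
Every term of (\ref{ode3}) other than $\mu'P^2$ is $O((z-x)^3)$.
Hence $\mu$ is constant, and we write $\mu = 8 - 16k^2$.
If $\mu = \pm 8$, then (\ref{ode2}) reads $(N \pm 4P^2)(N \mp 4P^2 - 2) = 0$.
The second factor is $-2$ on the diagonal, so the first vanishes, contrary to
Lemma~\ref{ode}. Thus $k^2 \ne 0,1$.

Choose $(x_0,z_0) \in \Gamma \times \Gamma$ at which $X$ and $Y$, as functions on
$U \times U$, are regular and nonzero.
Fix $x$ in a small neighborhood $D \subset U$ of $x_0$, and put
$\sigma = (N + 4P^2)/(2k^2)$. Then (\ref{ode2}) becomes
\begin{equation}
4P^2(1-\sigma) = \sigma(1 - k^2\sigma).
\label{sigma}
\end{equation}
As a function of $z$, $P$ is not identically zero, since otherwise $N = 3/2$ would
violate (\ref{ode2}). So $\sigma$ is not identically $0$ or $1$.
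From (\ref{sigma}) we get
$$
16P^4 - N^2 = \frac{4k^2(1-k^2)\sigma^2}{1-\sigma}, \qquad
32P^2 + \mu N = \frac{16k^2(1-k^2)\sigma(2-\sigma)}{1-\sigma},
$$
and (\ref{ode3}) reduces to $L\sigma = P(\sigma - 2)$.
By (\ref{ode1}) and (\ref{defN}),
$$
\sigma' = (8P - 4L)\sigma - 12P = 4P(\sigma - 1).
$$
Thus $\sigma$ is not constant, and
$$
\sigma'^2 = 4\sigma(1-\sigma)(1-k^2\sigma), \qquad
\frac{X'}{X} = L+P = \frac{\sigma'}{2\sigma}, \qquad
\frac{Y'}{Y} = 2P = \frac{\sigma'}{2(\sigma-1)}.
$$
It follows that $\sigma = \sn^2(u(x) - z)$ and
$$
X(x,z) = \alpha(x) \sn(u(x)-z), \qquad Y(x,z) = \beta(x) \cn(u(x)-z)
\qquad (x \in D, \ z \in \Gamma).
$$
The value of $(\sigma,\sigma')$ at $z_0$ is a point of a smooth cubic isomorphic to
$\CC/\Lambda$, and it depends holomorphically on $x$.
So $u$, and with it $\alpha$ and $\beta$, can be taken holomorphic on $D$.
For $x \in \Gamma \cap D$ the function $\sigma$ vanishes at $z=x$, so we may take
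$u(x) = x$ there. In particular $u$ is not constant.
By Lemma~\ref{diagonal}, $\alpha = \beta = 1$ on $\Gamma \cap D$.
Hence $X = \sn(x-z)$ and $Y = \cn(x-z)$ on $\Gamma \times \Gamma$.

It remains to determine $X_{12}$ and $Y_{12}$ for generic $x_1, x_2 \in D$. Put
$$
\xi = \frac{X_{12}}{\alpha(x_1)\alpha(x_2)} - \sn u_{12}, \qquad
\eta = \frac{Y_{12}}{\beta(x_1)\beta(x_2)} - \cn u_{12}.
$$
Take $x_3 = u_3$ and $x_4 = u_4$ on $\Gamma$ in (\ref{four}), and subtract the same
equation for $(\sn,\cn)$, which holds by (\ref{main3}). We obtain
$$
\xi \sn u_{34} (\cn u_{13}\cn u_{24} + \cn u_{14}\cn u_{23})
 + \eta \cn u_{34} (\sn u_{14}\sn u_{23} - \sn u_{13}\sn u_{24}) = 0.
$$
This continues analytically to all $u_3$, $u_4$. For $u_3 = u_1$ it gives
$$
\xi \cn u_{24} + (\xi \cn u_{21} + \eta \sn u_{21}) \cn u_{14} = 0.
$$
As functions of $u_4$, $\cn u_{14}$ and $\cn u_{24}$ have different poles.
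Hence $\xi = \eta = 0$.
\end{proof}

The condition for $n=3$ enters through the following formula. Put
$$
V(x;y) = \det \bigl( 1, \ x_i, \ x_i^2, \ y_i, \ x_iy_i, \ x_i^2y_i \bigr)_{1 \le i \le 6}.
$$
Determinants of this kind appear in the Pfaffian evaluations of \cite{IOTZ}.

\begin{lemma}
\label{six}
For independent scalar variables $x_i$, $y_i$ put $x_{ij} = x_i-x_j$,
$y_{ij} = y_i-y_j$ and
$$
R_n = \Pf \left( \frac{x_{ij}^3}{y_{ij}^2} \right)
 - \Pf \left( \frac{x_{ij}^2}{y_{ij}} \right) \Hf \left( \frac{x_{ij}}{y_{ij}} \right),
$$
where the matrices have size $2n$. Then $R_2 = 0$, and $R_3$ is a nonzero constant
multiple of $V(x;y)V(y;x)/\prod_{i<j} y_{ij}$.
\end{lemma}

\begin{proof}
The pair $(x_{ij}, \, y_{ij}/x_{ij})$ satisfies (\ref{four}), since both Pfaffians
in (\ref{factor}) vanish. Applying (\ref{dual}) gives $R_2 = 0$.

The coefficient of the double pole of $R_3$ at $y_1 = y_2$ is $x_{12}^3$ times
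$R_2$ in the other variables. So all poles are simple, and
$W = R_3 \prod_{i<j} y_{ij}$ is a polynomial, symmetric in the six pairs
$(x_i,y_i)$. It has degree at most $3$ in each $x_i$, and also in each $y_i$
because $R_3 = O(y_i^{-2})$ as $y_i \to \infty$.

We claim that $W = 0$ wherever $V(y;x) = 0$.
At such a point there is a nontrivial relation $x_i q(y_i) = p(y_i)$, with $p$ and
$q$ of degree at most $2$.
By perturbing $p$, $q$ and the points as in the proof of Lemma~\ref{curve}, we may
assume that all $q(y_i) \ne 0$ and that the $y_i$ are distinct. Then
$x_{ij} = y_{ij} h(y_i,y_j)/(q(y_i)q(y_j))$, where $h$ has degree at most $1$ in each
variable. The two skew-symmetric matrices in $R_3$ are rescalings of
$(y_{ij}h(y_i,y_j)^3)$ and $(y_{ij}h(y_i,y_j)^2)$.
These have rank at most $5$, so both Pfaffians vanish and the claim follows.

The polynomial $V(y;x)$ has no repeated factor.
Indeed, it has degree $1$ in each $x_i$, and its coefficients as a polynomial in
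$x$ are, up to sign, the products of the Vandermonde determinants of two
complementary triples of the $y_i$, which have no common factor.
Hence $V(y;x)$ divides $W$.
The quotient is alternating in the six pairs, of degree at most $2$ in each $x_i$
and at most $1$ in each $y_i$. So it is a constant multiple of $V(x;y)$.
The constant is not zero: at $x = (2,2,1,1,0,0)$, $y = (6,5,4,3,2,1)$ only eight
matchings contribute, and
$$
R_3 = \frac{446}{3645} - \frac{16}{135} \cdot \frac{38}{27} = -\frac{2}{45}.
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Clearly (i) implies (ii).

Assume (iii). By analytic continuation it suffices to check (\ref{factor}) on $D$,
and $n=1$ is trivial.
Case (a) is (\ref{main3}).
In case (b) the matrices $(X_{ij})$ and $(X_{ij}Y_{ij})$ have rank at most $2$, so
both sides vanish for $n \ge 2$.
In case (c) they have rank at most $5$, so both sides vanish for $n \ge 3$, while
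$n=2$ is the identity $R_2 = 0$ at the points $(u_i^2,u_i)$.
Thus (i) holds.

Assume (ii). If neither $X$ nor $X/Y$ is decomposable, Lemma~\ref{elliptic} gives
type (a).
If $X$ is decomposable, then so is $XY$ by (\ref{factor}) for $n=2$, and we have
type (b).
If $X/Y$ is decomposable, the same argument applies to $(X/Y,1/Y)$.
After rescaling we then have
$$
X_{12} = \frac{(\varphi(x_1) - \varphi(x_2))^2}{\psi(x_1) - \psi(x_2)}, \qquad
Y_{12} = \frac{\varphi(x_1) - \varphi(x_2)}{\psi(x_1) - \psi(x_2)}
$$
with nonconstant meromorphic functions $\varphi$ and $\psi$.
By Lemma~\ref{six} and (\ref{factor}) for $n=3$, one of $V(\varphi;\psi)$ and
$V(\psi;\varphi)$ vanishes identically on $U^6$.
The six functions forming its columns are then linearly dependent.
So one of $\varphi$, $\psi$ is a rational function of the other, of degree $1$ or $2$.
Fractional linear transformations of $\varphi$ and of $\psi$ only rescale $X$ and
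$Y$, and they reduce the relation to $\psi = \varphi$, $\psi = \varphi^2$ or
$\varphi = \psi^2$.
These give, respectively, type (b), type (a) with $k=1$ and $\varphi = e^{2u}$,
and type (c).
\end{proof}

The condition for $n=3$ cannot be dropped from (ii).
By Lemma~\ref{six}, the choice $\varphi = x$, $\psi = x^3$ satisfies (\ref{factor})
for $n=2$ but not for $n=3$.
Also, for $k^2 \ne 0,1$ the identity (\ref{main1}) cannot be obtained from
(\ref{iko}) by substitution and rescaling.
The quotient $X/Y$ is decomposable in (\ref{iko}), whereas
$\sn(z,k)/\cn(z,k) = -\ii \sn(\ii z, \sqrt{1-k^2})$ gives a kernel which is not
decomposable, by (\ref{ellschur}).

Theorem~\ref{converse} concerns meromorphic families.
We do not know a description of all pairs of finite matrices whose principal
submatrices satisfy (\ref{factor}).
The question of a bijective proof, raised in \cite{IKO} for (\ref{iko}), can now
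also be asked for Theorem~\ref{rank}.

\end{document}
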